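# The viscous surface-internal wave problem: global well-posedness and decay by a contraction argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Tice and Kim proved that two periodic layers of viscous fluid near a stable equilibrium return to it, almost exponentially without surface tension and exponentially with it. We derive both theorems from one resolvent estimate and a contraction mapping that is global in time. Without surface tension we use Lagrangian coordinates, in which each power of decay costs one derivative while the flow map grows at most like $t^{1/2}$. All of the original estimates are recovered, except for a bound on the highest time derivative of the pressure, which we show to be false.

## 1. Introduction

### 1.1. Formulation of the problem in Eulerian coordinates

We consider two immiscible viscous fluids, one on top of the other, between a rigid floor and air at constant pressure. Let $\mathrm T^2$ be the torus with periods $2\pi L_1,2\pi L_2$, and let $0<b\in C^\infty(\mathrm T^2)$. The fluids fill
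$$\Omega_+(t)=\{\eta_-<y_3<1+\eta_+\},\qquad \Omega_-(t)=\{-b<y_3<\eta_-\}.$$
The density $\rho$ and viscosity $\mu$ are positive constants in each layer. The surface tension $\sigma\ge0$ is constant on each free surface. On either surface, $[f]$ is the value of $f$ from below minus its value from above, all quantities being zero in the air. With $g$ the acceleration of gravity, put $\gamma=g[\rho]$, so that $\gamma_+=g\rho_+$ and $\gamma_-=g(\rho_--\rho_+)$.

After the hydrostatic pressure is subtracted, the velocity $\mathsf u$ and pressure $\mathsf p$ satisfy
$$\begin{cases}\rho(\partial_t\mathsf u+\mathsf u\cdot\nabla\mathsf u)+\operatorname{div}S(\mathsf p,\mathsf u)=0,\quad \operatorname{div}\mathsf u=0&\text{in }\Omega_\pm(t),\\ [S(\mathsf p,\mathsf u)]\nu=(\gamma\eta-\sigma H)\nu,\quad \partial_t\eta=\mathsf u_3-\mathsf u_*\cdot\nabla_*\eta&\text{on both surfaces.}\end{cases}\tag{1.1}$$
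Here $S(p,u)=pI-\mu\mathbb Du$ with $\mathbb Du=\nabla u+\nabla u^T$, a star marks horizontal components, $\nu$ is the upward unit normal, and $H=\operatorname{div}_*\big(\nabla_*\eta/\sqrt{1+|\nabla_*\eta|^2}\big)$. The velocity is continuous across the interface and vanishes on the floor. The averages of $\eta_\pm$ are conserved.

### 1.2. Reformulation in a fixed domain

Let $\Omega_\pm$ and $\Sigma_\pm$ be the layers and surfaces for $\eta=0$. Write $\Omega=\Omega_+\cup\Omega_-$, $\Sigma=\Sigma_+\cup\Sigma_-$, and $\Sigma_b$ for the floor. Let $X(t)$ be a continuous map that fixes $\Sigma_b$ and sends $\Omega_\pm$ diffeomorphically onto $\Omega_\pm(t)$. Set $u=\mathsf u\circ X$, $p=\mathsf p\circ X$, and
$$\Xi=\nabla X-I,\quad J=\det\nabla X,\quad P=J(\nabla X)^{-1},\quad \beta=(\nabla X)^{-1}(u-\partial_tX),\quad \nu=\frac{P^Te_3}{|P^Te_3|}.$$
Let $\mathbb D_Xu$ be $\nabla u(\nabla X)^{-1}$ plus its transpose. The columns of $P$ are divergence free, so (1.1) becomes
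$$\begin{cases}\rho J(\partial_tu+\beta\cdot\nabla u)+P^T\nabla p-\operatorname{div}(\mu\,\mathbb D_Xu\,P^T)=0,\quad \operatorname{div}(Pu)=0&\text{in }\Omega,\\ [\mu\mathbb D_Xu]\nu\cdot\partial_iX=0\quad(i=1,2),\qquad \beta_3=0&\text{on }\Sigma,\\ [p]-[\mu\mathbb D_Xu]\nu\cdot\nu=\gamma(X_3-x_3)-\sigma H&\text{on }\Sigma,\end{cases}\tag{1.2}$$
with $u$ continuous across $\Sigma_-$ and zero on $\Sigma_b$.

Lagrangian coordinates are the choice $\partial_tX=u$. The theorems are stated in the flattening coordinates of [WTK], where $X=\Theta:=x+\bar\eta e_3$ and
$$\bar\eta=(1+x_3/b)\mathcal P_-\eta_-+1_{\{x_3>0\}}\,x_3^2\big(\mathcal P_+\eta_+-(1+1/b)\mathcal P_-\eta_-\big).$$
Here $\mathcal P_+=e^{(x_3-1)|\nabla_*|}$. The operator $\mathcal P_-$ is $e^{x_3|\nabla_*|}$ for $x_3<0$, continued to $x_3>0$ by a finite sum of decaying exponentials with matching derivatives.

We need only the following properties. The map $\eta\mapsto\bar\eta$ is linear and bounded from $H^{s-1/2}(\Sigma)$ to $H^s(\Omega_\pm)$ for $s\ge0$. The function $\bar\eta$ equals $\eta$ on $\Sigma$ and $0$ on $\Sigma_b$, and $\nabla\bar\eta$ is continuous across $\Sigma_-$. In these coordinates we write $w=Pu$, and the kinematic condition $\beta_3=0$ reads $\partial_t\eta=w_3$.

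### 1.3. Some previous work

Solonnikov [So] and Beale [B1] constructed local one-phase flows in Lagrangian coordinates. Global flows with surface tension were obtained by Beale [B2], and in the periodic case by Nishida, Teramoto and Yoshihara [NTY]; see also Tani and Tanaka [TT]. Without surface tension, Hataya [H] treated a periodic layer with flat floor, and Guo and Tice [GT1, GT2, GT3] developed the two-tier energy method. Wang [W] refined that method with Alinhac's good unknowns, and Gui [Gu] carried it out in Lagrangian coordinates. When gravity is absent too, the Lagrangian problem is parabolic and global contraction arguments are known; see Saito and Shibata [SS].

The two-layer theorems are due to Wang, Tice and Kim [WTK]. Without surface tension, their proof builds on [GT1, GT2]. It combines a Galerkin scheme in moving function spaces, transport estimates, two hierarchies of energy identities, and a continuation argument. None of these is used here.

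Several ingredients below are borrowed. Parabolic Sobolev spaces, the Laplace transform, and the subtraction of an approximate solution are as in [B1, B2], with parameter-dependent norms as in [AV]. From [WTK] we take the idea of gaining tangential regularity on the flat interfaces and then solving a Dirichlet problem in each layer. Balancing growth in a high norm against decay in a lower one is the idea of Guo and Tice. What we have not found in the literature is that this balance can be built into a norm in which the Lagrangian problem with gravity is a contraction.

## 2. Main results

### 2.1. Notation

Sobolev spaces on $\Omega$ are taken layer by layer, with norms $\|\cdot\|_s$. The norms on $\Sigma$ are $|\cdot|_s$. Let $V$ consist of the vector fields that are $H^1$ across $\Sigma_-$ and vanish on $\Sigma_b$, and let $V_{\rm div}$ be its solenoidal subspace. Let $Y$ consist of the scalar functions that are $H^1$ across $\Sigma_-$ and vanish on $\Sigma_+$. Every $w\in V_{\rm div}$ is orthogonal to $\nabla Y$.

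The operator $\Pi$ subtracts the average on each of $\Sigma_\pm$, and $\Lambda=(1-\Delta_*)^{1/2}$. We fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. The symbol $\mathsf M$ denotes any matrix-valued analytic function of $\Xi$ that vanishes at $\Xi=0$; it may depend on the layer. Constants depend only on the physical parameters and the order of regularity. The parabolic spaces $K^s$, $\tilde K^s$ and $K^s_\Sigma$ are defined in Appendix A.

### 2.2. Main theorem without surface tension

Define
$$\mathcal E_n=\sum_{j=0}^n\big(\|\partial_t^ju\|_{2n-2j}^2+|\partial_t^j\eta|_{2n-2j}^2\big)+\sum_{j=0}^{n-1}\|\partial_t^jp\|_{2n-2j-1}^2,\qquad \mathcal F_n=|\eta|_{2n+1/2}^2,$$
$$\mathcal D_n=\sum_{j=0}^n\|\partial_t^ju\|_{2n-2j+1}^2+\sum_{j=0}^{n-1}\|\partial_t^jp\|_{2n-2j}^2+|\eta|_{2n-1/2}^2+|\partial_t\eta|_{2n-1/2}^2+\sum_{j=2}^{n+1}|\partial_t^j\eta|_{2n-2j+5/2}^2 .$$

Suppose $w(0)\in V_{\rm div}$. The momentum equation, the normal stress and kinematic conditions, and the relation $w\perp\nabla Y$ determine the formal time derivatives at $t=0$ (Lemma 4.1). The data are *compatible of order $n$* if, for $j<n$, we have $\partial_t^ju(0)\in V$ and the tangential stress conditions, differentiated $j$ times, hold at $t=0$. These are the conditions of [WTK], whose $D_t^ju$ is $P^{-1}\partial_t^jw$.

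Let $\mathcal X_T=P^{-1}L^2(0,T;V_{\rm div})$, with the norm of $L^2H^1$. As in [WTK], $\rho\partial_t^{n+1}u$ is a functional on $\mathcal X_T$, namely $\phi\mapsto-\iint\rho\,\partial_t^nu\cdot\partial_t(J\phi)$ for $P\phi\in C_c^1((0,T);V_{\rm div})$.

**Theorem 2.1.** *Let $\sigma=0$ and $N\ge3$. Let $u_0\in H^{4N}$ and $\eta_0\in H^{4N+1/2}$ be compatible of order $2N$. There are constants $\delta_0,\kappa>0$ with the following properties.*

*(i) If $\|u_0\|_{4N}^2+|\eta_0|_{4N}^2\le\delta_0$ and $0<T\le1$, there is a solution on $[0,T]$, and*
$$\sup_{[0,T]}\mathcal E_{2N}+\int_0^T\mathcal D_{2N}+\|\rho\partial_t^{2N+1}u\|_{\mathcal X_T^*}^2\lesssim\|u_0\|_{4N}^2+|\eta_0|_{4N}^2+T|\eta_0|_{4N+1/2}^2,\tag{2.1}$$
$$\sup_{[0,T]}\mathcal F_{2N}\lesssim\|u_0\|_{4N}^2+|\eta_0|_{4N+1/2}^2.\tag{2.2}$$

*(ii) If $\rho_+<\rho_-$, $\eta_{0,\pm}$ have zero average, and $\mathcal E_{2N}(0)+\mathcal F_{2N}(0)<\kappa$, there is a global solution, and*
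$$\sup_{t\ge0}\Big(\mathcal E_{2N}+(1+t)^{4N-8}\mathcal E_{N+2}+\frac{\mathcal F_{2N}}{1+t}\Big)+\int_0^\infty\mathcal D_{2N}\lesssim\mathcal E_{2N}(0)+\mathcal F_{2N}(0).\tag{2.3}$$

*The solution is unique among those with $\mathcal E_{2N}$ bounded on compact time intervals.*

**Remark 2.2.** In [WTK] the local existence time shrinks as $|\eta_0|_{4N+1/2}$ grows. Here it does not.

We outline the proof. A surface mode of wave number $\xi$ relaxes at a rate of order $1/|\xi|$, so decay is not exponential. The resolvent estimate nevertheless holds uniformly up to the imaginary axis. Multiplying the linear system by $1+t$ produces an error that costs one derivative, so we can control $(1+t)^j$ times the solution at regularity $r-j$, where $r=4N+1$.

In Lagrangian coordinates the kinematic condition is linear, and each nonlinear term is $\mathsf M(\Xi)$ times an unknown. The displacement $X-x$ stays bounded in $H^{r-1}$ and grows at most like $t^{1/2}$ in $H^r$. This makes the nonlinearity small in the same weighted norms. The time derivatives in $\mathcal E_n$ and $\mathcal D_n$ are read off from the equations at the end.

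### 2.3. Main theorem with surface tension

Following [B2] and [WTK], this result is stated for $w=Pu$. Define
$$\mathcal E=\|w\|_2^2+\|\partial_tw\|_0^2+\|p\|_1^2+|\eta|_3^2+|\partial_t\eta|_{3/2}^2+|\partial_t^2\eta|_{-1/2}^2,$$
$$\mathcal D=\|w\|_3^2+\|\partial_tw\|_1^2+\|p\|_2^2+|\eta|_{7/2}^2+|\partial_t\eta|_{5/2}^2+|\partial_t^2\eta|_{1/2}^2+|\partial_t[\mu\nabla w]|_{-1/2}^2+|\partial_t[p]|_{-1/2}^2 .$$

**Theorem 2.3.** *Let $\sigma_\pm>0$ and $\sigma_->(\rho_+-\rho_-)g\max\{L_1^2,L_2^2\}$. Let $w_0\in V_{\rm div}\cap H^2$ and $\eta_0\in H^3$ satisfy the tangential stress conditions, with $\eta_{0,\pm}$ of zero average. If $\|w_0\|_2+|\eta_0|_3$ is small enough, there is a global strong solution, and for a constant $c>0$,*
$$\sup_{t\ge0}e^{ct}\mathcal E(t)+\int_0^\infty\mathcal D\lesssim\mathcal E(0).\tag{2.4}$$
*It is unique among solutions with $\mathcal D$ integrable on compact time intervals.*

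**Remark 2.4.** These are Theorems 2.1 and 2.5 of the arXiv version of [WTK], with one term removed from each. That version also has $\int_0^T\|\partial_t^{2N}p\|_0^2$ on the left of (2.1), and $\|\partial_tp\|_0^2$ in $\mathcal D$. We do not prove these two bounds, because they are false. Appendix B gives a counterexample to each.

### 2.4. Plan of paper

Section 3 contains the linear theory. Sections 4 and 5 prove Theorems 2.1 and 2.3. Appendix A collects the analytic tools, including the classical results that we quote.

## 3. Two-phase linear problems

Let $L=\gamma-\sigma\Delta_*$. For $U=(u,p,\zeta)$ with $u\in V$ and $\zeta=\Pi\zeta$, set
$$\mathcal LU=\big(\rho\partial_tu+\operatorname{div}S(p,u),\ \ \operatorname{div}u,\ \ [S(p,u)]e_3-L\zeta\,e_3,\ \ \partial_t\zeta-\Pi u_3\big).\tag{3.1}$$
We solve $\mathcal LU=F=(f,d,h,G)$, where $G=\Pi G$.

Put $\varsigma=0$ if $\sigma=0$, and $\varsigma=2$ if $\sigma_\pm>0$. In Sections 3.1 and 3.2 we assume that $\gamma+\sigma|\xi|^2>0$ for all frequencies $\xi\ne0$. This holds in Theorem 2.1(ii). It also holds in Theorem 2.3, since $|\xi|^2\ge1/\max\{L_1^2,L_2^2\}$. Then $L$ is positive on functions of zero average, and $|L\zeta|_s\approx|\zeta|_{s+\varsigma}$. By Korn's inequality, $\mathfrak a(u,\phi)=\frac12(\mu\mathbb Du,\mathbb D\phi)$ is coercive on $V$.

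### 3.1. The stationary problem

**Lemma 3.1.** *(a) There is a linear map $\mathcal B:L^2\to V$ with $\operatorname{div}\mathcal Bd=d$, $\|\mathcal Bd\|_1\lesssim\|d\|_0$ and $\|\mathcal Bd\|_0\lesssim\|d\|_{Y^*}$.*

*(b) Given $d$ and $\psi=\Pi\psi$, there is $\phi\in V$ with $\operatorname{div}\phi=d$, $\Pi\phi_3=\psi$ and $\|\phi\|_1\lesssim\|d\|_0+|\psi|_{1/2}$.*

*Proof.* (a) Double the fluid region by reflection across $\Sigma_+$, and extend $d$ oddly. Let $z$ solve the Stokes problem (A.4) there with divergence $d$ and all other data zero. Set $\mathcal Bd=z|_\Omega$. For $f\in L^2$, let $\pi$ be the pressure in (A.4) with force $f$ and all other data zero. Then $(z,f)=-(d,\pi)$ on the doubled region. This is the pairing of $-d$, over $\Omega$, with $\pi$ minus its reflection. That function lies in $Y$ and has norm $\lesssim\|f\|_{L^2}$, which gives the last bound.

(b) Solve (A.4) in each layer, with boundary values $(\psi+c_\pm)e_3$ on $\Sigma_\pm$ and $0$ on $\Sigma_b$. Choose the constants $c_\pm$ to satisfy the two flux conditions. ∎

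Let $\Pi_m$ be the projection onto the frequencies $0<|\xi|\le m$.

**Lemma 3.2.** *Let $\operatorname{Re}\lambda\ge0$. Suppose $u\in V$, $p\in L^2$ and $\zeta=\Pi_m\zeta$ satisfy $\operatorname{div}u=d$, $\lambda\zeta=\Pi_m(u_3+G)$, and*
$$\mathfrak a(u,\phi)-(p,\operatorname{div}\phi)+(L\zeta,\phi_3)_\Sigma=(f,\phi)-(h,\phi)_\Sigma\qquad(\phi\in V).\tag{3.2}$$
*Then for $k\ge2$, uniformly in $\lambda$ and $m$,*
$$\|u\|_k+\|p\|_{k-1}+|L\zeta|_{k-3/2}\lesssim\|f\|_{k-2}+\|d\|_{k-1}+|h|_{k-3/2}+|G|_{k-1/2}.$$

*Proof.* First let the right side of (3.2) be any functional $\mathsf f(\phi)$. Take $\phi$ from Lemma 3.1(b) with $\operatorname{div}\phi=-p$ and $\Pi\phi_3=\Lambda^{-1}L\zeta$. This gives $\|p\|_0+|L\zeta|_{-1/2}\lesssim\|u\|_1+\|\mathsf f\|_{V^*}$. Taking $\phi=u$ gives
$$\mathfrak a(u,u)+\bar\lambda(L\zeta,\zeta)_\Sigma=\mathsf f(u)+(p,d)+(L\zeta,G)_\Sigma .$$
The real part of this identity and the previous bound yield
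$$\|u\|_1+\|p\|_0+|L\zeta|_{-1/2}\lesssim\|\mathsf f\|_{V^*}+\|d\|_0+|G|_{1/2}.\tag{3.3}$$

We now pass from $k\ge1$ to $k+1$. Let $\chi_0(x_3)$ equal $1$ for $x_3\ge-\frac13\min b$ and $0$ for $x_3\le-\frac23\min b$. Let $\mathcal T$ be $\Lambda^k$ restricted to a bounded set of frequencies, and test (3.2) with $\chi_0\mathcal T\phi$. Then $(\mathcal T\chi_0u,\mathcal T\chi_0p,\mathcal T\zeta)$ solves the same problem with data $\mathcal T(\chi_0d+\chi_0'u_3)$, $\mathcal TG$, and a new functional.

The commutators with $\chi_0$ pair $\chi_0'u$ with $\nabla\mathcal T\phi$, and pair $\chi_0'\nabla u$ and $\chi_0'p$ with $\mathcal T\phi$. So the new functional has norm $\lesssim\|f\|_{k-1}+|h|_{k-1/2}+\|u\|_k+\|p\|_{k-1}$. Apply (3.3), remove the frequency restriction, and take traces. This bounds $|u|_{k+1/2}+|L\zeta|_{k-1/2}$. Estimate (A.5) in each layer then bounds $\|u\|_{k+1}+\|\nabla p\|_{k-1}$. ∎

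Let $\mathbb Q$ be the projection of $L^2$ onto $\rho^{-1}\nabla Y$ that is orthogonal for $(\rho\,\cdot,\cdot)$. Then $\mathbb P=I-\mathbb Q$ has range $(\nabla Y)^\perp$. We have $\mathbb Qf=\rho^{-1}\nabla\psi$, where $\psi\in Y$ solves $(\rho^{-1}\nabla\psi,\nabla\varphi)=(f,\nabla\varphi)$ for all $\varphi\in Y$.

Testing with $\chi_0\mathcal T\varphi$ as above gives $|\psi|_{k+1/2}\lesssim\|f\|_k+\|\psi\|_k$. The classical estimates for the Laplacian in each layer then give $\|\psi\|_{k+1}\lesssim\|f\|_k$ by induction. Thus $\mathbb P$ and $\mathbb Q$ are bounded on $H^k$ for all $k\ge0$. By interpolation and duality they are also bounded on $H^{\pm1/4}$.

### 3.2. The resolvent problem

Put $\ell=(1+|\lambda|)^{1/2}$ and $\|f\|_{s,\lambda}=\|f\|_s+\ell^s\|f\|_0$, and likewise on $\Sigma$. By interpolation, $\|f\|_{s'}\lesssim\ell^{s'-s}\|f\|_{s,\lambda}$ for $0\le s'\le s$.

**Proposition 3.3.** *Let $r\ge2$ be an integer and $\operatorname{Re}\lambda>0$. The problem $\mathcal LU=F$, with $\partial_t$ replaced by $\lambda$, has a unique solution. It satisfies $\mathsf U\lesssim\mathsf F$ uniformly in $\lambda$, where*
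$$\mathsf U=\|u\|_{r,\lambda}+\|\nabla p\|_{r-2,\lambda}+\|p\|_0+|\zeta|_{r-3/2+\varsigma}+|\lambda\zeta|_{r-1/2,\lambda},$$
$$\mathsf F=\|f\|_{r-2,\lambda}+\|d\|_{r-1,\lambda}+\ell^r\|d\|_{Y^*}+|h|_{r-3/2,\lambda}+|G|_{r-1/2,\lambda}.$$

*Proof.* Replace the last equation by $\lambda\zeta=\Pi_m(u_3+G)$, and let $R=\mathcal Bd$. The form $\lambda(\rho u,\phi)+\mathfrak a(u,\phi)+\lambda^{-1}(L\Pi_mu_3,\phi_3)_\Sigma$ is coercive, so the Lax–Milgram theorem gives $u-R\in V_{\rm div}$. A pressure exists because $\operatorname{div}:V\to L^2$ is onto. Repeated use of Lemma 3.2, with force $f-\lambda\rho u$, shows that $\mathsf U<\infty$.

In the estimate of that lemma, use $|\lambda|\|u\|_{r-2}\le\varepsilon\|u\|_r+C_\varepsilon|\lambda|^{r/2}\|u\|_0$. Reading $\nabla p$ and $\lambda\zeta$ off the equations, we get
$$\mathsf U\lesssim\mathsf F+|\lambda|^{r/2}\|u\|_0.\tag{3.4}$$

Next, test with $u-R$:
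$$\lambda(\rho u,u)+\mathfrak a(u,u)+\bar\lambda(L\zeta,\zeta)_\Sigma=\lambda(\rho u,R)+\mathfrak a(u,R)+(L\zeta,G+R_3)_\Sigma+(f,u-R)-(h,u-R)_\Sigma.\tag{3.5}$$
Lemma 3.1 gives $\|R\|_{1,\lambda}\lesssim\ell^{1-r}\mathsf F$, and $\|u\|_{1,\lambda}\lesssim\ell^{1-r}\mathsf U$ by definition. The trace inequality gives $|u-R|_0\lesssim\ell^{-1/2}\|u-R\|_{1,\lambda}$. Moreover $|L\zeta|_{-1/2}\lesssim\ell^{-r}\mathsf U$. This is clear for $|\lambda|\le1$, and otherwise follows from $|L\zeta|_{-1/2}\lesssim|\lambda|^{-1}|\lambda\zeta|_{3/2}$.

Hence each term on the right of (3.5) is $\lesssim\ell^{2-2r}\mathsf W^2$, where $\mathsf W^2=\mathsf F(\mathsf U+\mathsf F)$. The real part of (3.5) gives $\|u\|_1\lesssim\ell^{1-r}\mathsf W$, and so
$$|\lambda|(L\zeta,\zeta)_\Sigma\le|L\zeta|_{-1/2}|\lambda\zeta|_{1/2}\lesssim\ell^{1-2r}\mathsf U\mathsf W .$$
Returning to (3.5), we find $|\lambda|^r\|u\|_0^2\lesssim\mathsf W^2+\mathsf U\mathsf W$. With (3.4) this gives $\mathsf U\lesssim\mathsf W$, and therefore $\mathsf U\lesssim\mathsf F$. Let $m\to\infty$ and take a weak limit. Uniqueness follows from (3.5) with zero data. ∎

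### 3.3. The time-dependent problem

On any time interval, define
$$\|U\|_{\mathbb U^s}=\|u\|_{K^s}+\|\nabla p\|_{K^{s-2}}+\|p\|_{K^0}+\|\zeta\|_{L^2H^{s-3/2+\varsigma}}+\|\partial_t\zeta\|_{K_\Sigma^{s-1/2}},$$
$$\|F\|_{\mathbb F^s}=\|f\|_{K^{s-2}}+\|d\|_{K^{s-1}}+\|d\|_{H^{s/2}Y^*}+\|h\|_{K_\Sigma^{s-3/2}}+\|G\|_{K_\Sigma^{s-1/2}} .$$
With $I_m=(m-1,m+1)$, set
$$\|U\|_{\mathbb U}^2=\sum_{m\ge0}\omega_m^2\Big(\sum_{j=0}^a\theta_m^{\,a-j}\|U\|_{\mathbb U^{r-j}(I_m)}\Big)^2,$$
and define $\|F\|_{\mathbb F}$ in the same way. We use three choices of the parameters.

| Setting | Hypotheses | $r$ | $a$ | $\theta_m$ | $\omega_m$ |
|---|---|---|---|---|---|
| (Loc) | $\sigma=0$, any $\gamma$ | $4N+1$ | $1$ | a constant $\theta\in(0,1]$ | $e^{-\lambda_0m}$ |
| (Glob) | $\sigma=0$, $\gamma>0$ | $4N+1$ | $2N-4$ | $(1+m)^{-1}$ | $(1+m)^a$ |
| (Cap) | as in Theorem 2.3 | $3$ | $0$ | $1$ | $e^{\lambda_1m}$ |

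Here $\lambda_0$ is a large constant and $\lambda_1>0$ is a small one. A function on $\mathbb R$ is *causal* if it vanishes for $t<0$.

**Theorem 3.4.** *In each setting, for causal $F$ there is a causal solution $U=\mathcal L^{-1}F$, with $\|U\|_{\mathbb U}\lesssim\|F\|_{\mathbb F}$ uniformly in $\theta$. Moreover, any causal solution on an interval $\mathcal I=(-1,\tau)$ with $0<\tau\le1$ and finite $\mathbb U^2$ norm satisfies*
$$\|U\|_{\mathbb U^2(\mathcal I)}\lesssim\|\mathcal LU\|_{\mathbb F^2(\mathcal I)}.\tag{3.6}$$

*Proof.* Causal solutions are unique on bounded intervals. Indeed, for $F=0$ we have $\frac12\frac d{dt}\big((\rho u,u)+(L\zeta,\zeta)_\Sigma\big)+\mathfrak a(u,u)=0$. If $\sigma=0$ and $\gamma_-\le0$, add a multiple of $\frac d{dt}|\zeta|_0^2\lesssim|\zeta|_0\|u\|_1$ and use Gronwall's inequality.

Suppose $L$ is positive. The operator in Proposition 3.3 is affine in $\lambda$, so its inverse is holomorphic. By the Paley–Wiener theorem, $\mathcal L^{-1}$ is bounded from causal $\mathbb F^s(\mathbb R)$ to causal $\mathbb U^s(\mathbb R)$ for each integer $s\ge2$. Weights are handled with $\mathcal KU=(\rho u,0,0,\zeta)$, since $\mathcal L(\omega U)=\omega\mathcal LU+\omega'\mathcal KU$ for any function $\omega(t)$.

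(Glob) The map $\mathcal K$ is bounded from $\mathbb U^{s+1}$ to $\mathbb F^s$. The functions $W_j=(1+t)^jU$ satisfy $\mathcal LW_j=(1+t)^jF+j\mathcal KW_{j-1}$. Induction and uniqueness give
$$\|W_j\|_{\mathbb U^{r-j}}\lesssim\sum_{i\le j}\|(1+t)^iF\|_{\mathbb F^{r-i}}.$$

(Cap) Now $\mathcal K$ is bounded from $\mathbb U^s$ to $\mathbb F^s$. For small $\lambda_1$, the equation $\mathcal LW=e^{\lambda_1t}F+\lambda_1\mathcal KW$ for $W=e^{\lambda_1t}U$ is solved by a Neumann series.

(Loc) Apply Proposition 3.3 with $L=1$, and treat $(\gamma-1)\zeta e_3$ as part of $h$. Since $|\zeta|_{s-3/2,\lambda}\lesssim|\lambda|^{-1}\mathsf U$, a Neumann series gives the resolvent estimate for $\operatorname{Re}\lambda>\lambda_0$ and $s=2,r-1,r$. Apply the Paley–Wiener theorem on this half-plane.

In each case, localizing to the intervals $I_m$ and using $\partial_t\zeta=\Pi u_3+G$ gives the stated bound. For (3.6), extend $\mathcal LU$ past $\tau$ by reflection and cutoff, and use the case $s=2$ together with uniqueness. ∎

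## 4. Case without surface tension: Proof of Theorem 2.1

Throughout this section $n=2N$ and $r=2n+1$.

### 4.1. Recovering time derivatives

We work first in flattening coordinates. Put $\{f\}_s=\sum_{2j\le s}\|\partial_t^jf\|_{s-2j}$ and
$$A_k=\{u\}_k+\|w\|_{k-1}+\{\partial_tw\}_{k-2}+\sum_{2j\le k-2}\|\partial_t^jp\|_{k-1-2j},\qquad \mathfrak l_k=\|u\|_{k-2}+|\eta|_{k-5/2}.$$

**Lemma 4.1.** *For $k\ge10$ there is $\delta>0$ with the following property. If a classical solution has $u\in L^2H^k$, $\eta\in L^\infty H^{k-1/2}$ and $\mathfrak l_k\le\delta$, then the derivatives in $A_k$ exist, and*
$$A_k\lesssim\|u\|_k+|\eta|_{k-3/2}+\mathfrak l_k\,|\eta|_{k-1/2}.$$
*The formal time derivatives of initial data with $\mathfrak l_k\le\delta$ are well defined and obey the same bound.*

*Proof.* Write $p=\pi+\Psi$ with $\Psi=\mu\,\mathbb D_\Theta u\,\nu\cdot\nu+g\rho\bar\eta$. The normal stress condition says that $\pi\in Y$. Multiply the momentum equation by $P^{-T}$ and substitute $\partial_tu=P^{-1}(\partial_tw-\partial_tP\,u)$. We get $\rho(I+\mathsf M)\partial_tw+\nabla\pi=\mathcal W$, where
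$$\mathcal W=P^{-T}\big(\operatorname{div}(\mu\mathbb D_\Theta u\,P^T)-\rho J\beta\cdot\nabla u+\rho JP^{-1}\partial_tP\,u\big)-\nabla\Psi .$$
Since $\partial_tw\perp\nabla Y$, this and the kinematic condition give
$$\partial_tw=\sum_{l\ge0}(-\mathbb P\mathsf M)^l\,\mathbb P\rho^{-1}\mathcal W,\qquad \partial_t\bar\eta=\overline{w_3}.\tag{4.1}$$

Fix a time, and let $\theta^{-1}=1+\delta^{-1}(\|u\|_k+|\eta|_{k-1/2})$. Omitting terms with a negative Sobolev index, define
$$\langle f\rangle_{s,i}=\sum_{j\le i}\big(\|\partial_t^jf\|_{s-2-2j}+\theta\|\partial_t^jf\|_{s-2j}\big).$$
For $s\ge8$ this is an algebra norm, uniformly in $\theta$. Indeed, in each Leibniz term one factor has parabolic order at most $s/2$, and it is bounded in $L^\infty$ by the part of the norm without $\theta$.

Let $e=\langle u\rangle_{k,0}+\langle\bar\eta\rangle_{k-1,0}$, so that $e\lesssim\delta$. We claim that
$$\langle u\rangle_{k,i}+\langle\bar\eta\rangle_{k-1,i}\lesssim e,\qquad \langle\bar\eta\rangle_{k,i}\lesssim\delta.$$
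This holds for $i=0$. Assume it for some $i$ with $2i\le k-2$. Then $\langle\Xi\rangle_{k-1,i}\lesssim\delta$ and $\langle w\rangle_{k-1,i}\lesssim e$. The trace bound (A.3) gives $\langle\partial_t\bar\eta\rangle_{k-1,i}\lesssim e$, and hence $\langle\mathcal W\rangle_{k-2,i}\lesssim e$. As $\mathbb P$ is bounded, the series (4.1) converges geometrically in $\langle\cdot\rangle_{k-2,i}$. Therefore
$$\langle\partial_tw\rangle_{k-2,i}+\langle\nabla\pi\rangle_{k-2,i}+\langle\partial_tu\rangle_{k-2,i}\lesssim e,$$
which gives the claim for $i+1$.

With Poincaré's inequality for $\pi\in Y$ we obtain $A_k\lesssim e/\theta$, which is the stated bound. That bound is square integrable in time, so each step also proves that the next derivative exists. Read as a recursion at $t=0$, (4.1) defines the formal derivatives. ∎

Since $\partial_t\eta=w_3$, the lemma and the trace theorem show that, whenever $\mathfrak l_r$ is small,
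$$\mathcal E_m\lesssim\|u\|_{2m}^2+|\eta|_{2m}^2\quad(m=N+2,\ 2N),\qquad \mathcal D_{2N}\lesssim\|u\|_r^2+|\eta|_{r-3/2}^2+\mathfrak l_r^2|\eta|_{r-1/2}^2.\tag{4.2}$$

### 4.2. The Lagrangian problem and its initial data

Write $v,q$ for the Lagrangian velocity and pressure, so that $X=\Theta(0)+\int_0^tv$. Let $\zeta=\Pi(X_3-x_3)$ on $\Sigma$. The average of $X_3-x_3$ enters (1.2) only through $[q]$. We remove it by subtracting a function of time from $q$ in each layer. With $U=(v,q,\zeta)$, the system (1.2) becomes
$$\mathcal LU=\mathcal N(X;U):=\big(\mathsf M\partial_tv+\mathsf M\nabla q+\operatorname{div}(\mathsf M\nabla v),\ \ \operatorname{div}((I-P)v),\ \ [\mathsf M\nabla v],\ \ 0\big).\tag{4.3}$$

The second component also has the form $\mathsf M\nabla v$. If $X$ is continuous and $v\in V$, then $(Pv)_3=(\partial_1X\times\partial_2X)\cdot v$ is continuous across $\Sigma_-$. So for $R=v$ and $R=Pv$,
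$$(\operatorname{div}R,\psi)=-(R,\nabla\psi)=-(\mathbb QR,\nabla\psi)\qquad(\psi\in Y).\tag{4.4}$$

**Lemma 4.2.** *For small compatible data, there are $v_j\in H^{2n-2j}$ $(j\le n)$ and $q_j\in H^{2n-1-2j}$ $(j<n)$, with norms $\lesssim\|u_0\|_{2n}+|\eta_0|_{2n}$, such that $v_0=u_0$ and $v_j\in V$ for $j<n$. Taken as time derivatives at $t=0$, they satisfy (4.3) differentiated $j<n$ times, and $\mathbb Q\partial_t^j(Pv)(0)=0$ for $j\le n$.*

*Proof.* Lemma 4.1 bounds $\{u\}_{2n}$, $\{p\}_{2n-1}$ and $\{\beta\}_{2n-1}$ at $t=0$. Let $D=\partial_t+\beta\cdot\nabla$, and set $v_j=D^ju(0)$ and $q_j=D^jp(0)$. The bounds follow from the Leibniz rule.

These are the time derivatives of $u\circ\Phi$ and $p\circ\Phi$, where $\Phi$ is the formal flow of $\beta$. Since $D\Theta=u$, the map $X=\Theta\circ\Phi$ satisfies $\partial_tX=v$. Up to order $n-1$, the field $\beta$ is continuous across $\Sigma_-$, tangent to $\Sigma$, and zero on $\Sigma_b$. Hence $D$ commutes with traces, and the chain rule carries (1.2), up to order $n-1$, from $\Theta$ to $X$. For Taylor coefficients the chain rule is a finite set of polynomial identities, so it holds in these Sobolev spaces by density. Subtracting constants from $q_j$ gives (4.3), and (4.4) gives the last assertion for $j<n$.

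For $j=n$, add some $\psi\in Y$ to $q_{n-1}$ and subtract $(\rho J)^{-1}P^T\nabla\psi$ from $v_n$. This preserves all the other identities. The Lax–Milgram theorem provides $\psi$, with the required bound, such that $\mathbb Q\partial_t^n(Pv)(0)=0$. ∎

### 4.3. Fixed-point argument

Part (i) is proved in the setting (Loc), and part (ii) in (Glob). Assuming, as we may, that the data are not zero, put
$$\text{(Loc):}\ \ \epsilon=\|u_0\|_{4N}+|\eta_0|_{4N},\ \ B=\epsilon+T^{1/2}|\eta_0|_{4N+1/2},\ \ \theta=\epsilon/B;\qquad \text{(Glob):}\ \ \epsilon=\|u_0\|_{4N}+|\eta_0|_{4N+1/2}.$$

Lemma A.3 provides $v^0\in\tilde K^r$ and $q^0\in\tilde K^{r-1}$ with the time derivatives of Lemma 4.2. They have norms $\lesssim\epsilon$ and compact support in time, and $v^0(t)\in V$ for $t>0$. To $v=v^0+v^1$, with $v^1$ causal, we associate
$$\text{(Glob):}\ \ X=\Theta(0)+\int_0^tv;\qquad \text{(Loc):}\ \ X=x+\overline{\eta^\flat}e_3+\chi(t)\int_0^tv,\quad \eta^\flat=\chi\Big(\frac t{T+\Lambda^{-1}}\Big)\eta_0 .$$
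The two formulas agree on $[0,T]$. The second one produces the factor $T$ in (2.1). Let $X^0$ correspond to $v^1=0$. Put $\zeta^0=\chi\Pi(X^0_3-x_3)$, with traces taken from below, and $U^0=(v^0,q^0,\zeta^0)$.

We measure the geometry by
$$\|\Xi\|_{\mathbb A^s}=\|\Xi\|_{K^{s-1}}+\|\partial_t\Xi\|_{K^{s-2}},\qquad \|\Xi\|_{\mathbb A}=\sup_{m\ge0}\sum_{j=0}^a\theta_m^{\,a-j}\|\Xi\|_{\mathbb A^{r-j}(I_m)},$$
and write $\tilde{\mathbb A}$ for the same norms built on $\tilde K$. Note that $K^s\subset\mathbb A^s\subset H^{s/2}L^2$.

**Lemma 4.3.** *We have $\|\Xi^0\|_{\tilde{\mathbb A}}\lesssim\epsilon$. If $U-U^0$ and $U'-U^0$ are causal, then*
$$\|\Xi-\Xi'\|_{\mathbb A}\lesssim\|U-U'\|_{\mathbb U}.\tag{4.5}$$
*If also $\Xi$ and $\Xi'$ are small in $\mathbb A$, then*
$$\|\mathcal N(X;U)-\mathcal N(X';U')\|_{\mathbb F}\lesssim\big(\|\Xi'\|_{\mathbb A}+\|(v,q,0)\|_{\mathbb U}\big)\|U-U'\|_{\mathbb U}.\tag{4.6}$$

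*Proof.* The first bound is clear in (Glob). In (Loc), Plancherel's theorem gives $\|\partial_t^j\eta^\flat\|_{L^2H^{s-j}}\lesssim T^{1/2}|\eta_0|_s+|\eta_0|_{s-1/2}$ for all $j$ and $s$. So $\overline{\eta^\flat}$ is bounded by $\epsilon$ in the space-time Sobolev space of order $r-1$, and by $B$ in that of order $r$. Since $\theta B=\epsilon$, the bound follows.

For (4.5) in (Glob), we have
$$\Big\|\nabla\int_0^t(v-v')\Big\|_{\mathbb A^s(I_m)}\lesssim\sum_{m'\le m}\|v-v'\|_{K^s(I_{m'})}.$$
For $s\le r-1$ the terms of this sum are $(1+m')^{-1}$ times a square-summable sequence, so the sum is $\lesssim\|U-U'\|_{\mathbb U}$. For $s=r$ it is $\lesssim(1+m)^{1/2}\|U-U'\|_{\mathbb U}$, and it is multiplied by $\theta_m^a\le(1+m)^{-1}$. In (Loc) only $|t|\le2$ contributes, and (4.5) is immediate.

For (4.6), fix $m$. By (A.1), the norm $\sum_j\theta_m^{a-j}\|\cdot\|_{K^{s-j}(I_m)}$ is an algebra norm whenever $s-a\ge3$, with a constant independent of $\theta_m$. The same holds for the sum defining $\mathbb A$, by the Leibniz rule. So the power series $\mathsf M(\Xi)$ converges and is Lipschitz in these norms, uniformly in $m$.

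We apply this to $\mathsf M\partial_tv$ and $\mathsf M\nabla q$ with $s=r-2$, to $\mathsf M\nabla v$ with $s=r-1$, and to $(I-P)v$ in $\mathbb A$. By (4.4), the last of these controls the $Y^*$ part of the norm. Multiply by $\omega_m$, sum the squares, and use (4.5). ∎

Let $\mathcal R=1_{\{t>0\}}\big(\mathcal LU^0-\mathcal N(X^0;U^0)\big)$. In (Loc) we replace its last component by zero, which changes nothing on $[0,T]$. We claim that
$$\|\mathcal R\|_{\mathbb F}\lesssim\epsilon.\tag{4.7}$$

The algebra property also holds on $\tilde K^s$. So, before multiplication by $1_{\{t>0\}}$, the first three components lie in $\tilde K^{r-2}$, $\tilde K^{r-1}$ and $K_\Sigma^{r-3/2}$. The second is the divergence of $P^0v^0\in\tilde{\mathbb A}^r$. All of these have weighted norms $\lesssim\epsilon$. By Lemma 4.2, their time derivatives at $t=0$ vanish as Lemma A.2 requires, and so do those of $\mathbb Q(P^0v^0)$. In (Glob), the last component vanishes for $0<t<1$ and has norm $\lesssim\epsilon$. Lemma A.2 and (4.4) now give (4.7).

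Consider the map on causal functions
$$U^1\longmapsto\mathcal L^{-1}\big(\mathcal N(X;U^0+U^1)-\mathcal N(X^0;U^0)-\mathcal R\big).\tag{4.8}$$
By Theorem 3.4, (4.6) and (4.7), it preserves a ball $\|U^1\|_{\mathbb U}\le C\epsilon$ and has Lipschitz constant $O(\epsilon)$ there. For small $\epsilon$ it has a fixed point.

Then $U=U^0+U^1$ solves (4.3) with $v(0)=u_0$, for all $t>0$ in (Glob) and on $[0,T]$ in (Loc). Also $\zeta=\Pi(X_3-x_3)$, since the two sides have the same initial value and the same time derivative.

### 4.4. Return to flattening coordinates

Put $z_k=\|X-x\|_k$. In both settings $z_{r-1}\lesssim\epsilon$. So $X$ is a diffeomorphism on each layer, and its horizontal part $X_*$ is a diffeomorphism on each of $\Sigma_\pm$. Define
$$\eta=(X_3-x_3)\circ X_*^{-1},\qquad u=v\circ X^{-1}\circ\Theta,$$
and define $p$ in the same way as $u$, after restoring the subtracted functions of time. This is a classical solution of (1.2) with $X=\Theta$. By (A.6),
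$$|\eta|_s\lesssim|X-x|_s,\qquad \|u\|_k\lesssim\|v\|_k+\|v\|_3z_k.\tag{4.9}$$

*Proof of (2.3).* The average of $\eta$ is zero, so $\eta=\Pi(\zeta\circ X_*^{-1})$ and
$$|\eta|_s\lesssim|\zeta|_s+|\zeta|_3|X-x|_s.\tag{4.10}$$
We have $\|U\|_{\mathbb U}\lesssim\epsilon$. Use the embedding $K^s\subset CH^{s-1}$ and the inequality $|\zeta(t)|_s^2\le2\int_t^\infty|\zeta|_{s-1/2}|\partial_t\zeta|_{s+1/2}$. For $0\le j\le a$ they give
$$\sup_t(1+t)^{2j}\big(\|v\|_{r-j-1}^2+|\zeta|_{r-j-1}^2\big)+\int_0^\infty(1+t)^{2j}\big(\|v\|_{r-j}^2+|\zeta|_{r-j-3/2}^2\big)\lesssim\epsilon^2 .$$
Also $z_r^2\lesssim(1+t)\epsilon^2$. In particular $\mathfrak l_r\lesssim\epsilon$. Inserting (4.9) and (4.10) in (4.2) gives
$$\mathcal E_{2N}\lesssim\|v\|_{r-1}^2+|\zeta|_{r-1}^2+|\zeta|_3^2z_r^2,\qquad \mathcal E_{N+2}\lesssim\|v\|_{2N+4}^2+|\zeta|_{2N+4}^2,\qquad \mathcal F_{2N}\lesssim z_r^2,$$
$$\mathcal D_{2N}\lesssim\|v\|_r^2+|\zeta|_{r-3/2}^2+\big(\|v\|_{r-1}^2+|\zeta|_{r-5/2}^2\big)z_r^2 .$$
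The cases $j=0,1$ bound $\mathcal E_{2N}$ and $\int\mathcal D_{2N}$. The case $j=a$ bounds $(1+t)^{4N-8}\mathcal E_{N+2}$, because $r-a-1=2N+4$. This proves (2.3).

*Proof of (2.1) and (2.2).* Here $\|v\|_{K^{r-1}(0,1)}\lesssim\epsilon$ and $\|v\|_{K^r(0,1)}\lesssim\epsilon/\theta=B$. So on $[0,T]$,
$$\mathfrak l_r\lesssim\epsilon,\qquad \|v\|_{4N}+|X-x|_{4N}\lesssim B,\qquad z_r\lesssim|\eta_0|_{4N+1/2}+B .$$
Then (4.2) and (4.9) give $\mathcal E_{2N}\lesssim B^2$, $\mathcal D_{2N}\lesssim\|v\|_r^2+z_r^2$ and $\mathcal F_{2N}\lesssim z_r^2$. This proves (2.2) and bounds the first two terms of (2.1).

For the third term, test the momentum equation with $P^{-1}\varphi$, where $\varphi\in V_{\rm div}$. With $\mathsf C=\rho JP^{-T}$ we get
$$(\mathsf C\partial_tu,\varphi)=(G_0,\varphi)+(G_1,\nabla\varphi)-(\gamma\eta,\varphi_3)_\Sigma .$$
The terms $G_0,G_1$ are products of $\nabla u$ with an analytic function of $\Xi$ and at most one factor $\beta$ or $\nabla\Xi$.

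Apply $\partial_t^n$. Apart from $\mathsf C\partial_t^{n+1}u$, each Leibniz term has at most one factor carrying more than $n/2$ time derivatives. That factor is bounded in $L^2$ by $\mathcal D_{2N}^{1/2}$; if there is none, the factor containing $u$ is. The other factors are bounded in $L^\infty$, because $A_{r-2}\lesssim\epsilon$. Hence $\partial_t(\mathsf C\partial_t^nu)-\partial_t\mathsf C\,\partial_t^nu$ has norm $\lesssim B$ in $L^2(0,T;V_{\rm div}^*)$. This is the functional $\varphi\mapsto\langle\rho\partial_t^{n+1}u,P^{-1}\varphi\rangle$, so (2.1) is proved.

### 4.5. Uniqueness

Take a second solution, and put it in Lagrangian form $(X',U')$ using the flow of its field $\beta$. Extend it to $t<0$ by $(X,U)$. Suppose the two solutions agree up to time $t_0\ge0$, and let $\mathcal I=(t_0-1,t_0+\tau)$. We denote differences by $\delta U$, $\delta\Xi$, and so on.

By continuity, $\Xi'$ is $O(\epsilon)$ in $C^1(\mathcal I\times\Omega_\pm)$ when $\tau$ is small. So are $v,\nabla v,\partial_tv$ and $\nabla q$. Multiplication by $C^1$ functions is bounded on $K^0$, $K^1$ and $H^1L^2$, and $\|\delta\Xi\|_{H^1(\mathcal I;H^1)}\lesssim\|\delta v\|_{K^2(\mathcal I)}$. Therefore $\|\delta\mathcal N\|_{\mathbb F^2(\mathcal I)}\lesssim\epsilon\|\delta U\|_{\mathbb U^2(\mathcal I)}$. By (3.6), translated in time, $\delta U=0$ on $\mathcal I$. So the solutions agree for as long as both exist. This completes the proof of Theorem 2.1. ∎

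## 5. Case with surface tension: Proof of Theorem 2.3

### 5.1. Fixed-point argument

We stay in flattening coordinates and use the setting (Cap), with $U=(u,p,\eta)$ and $\epsilon=\|w_0\|_2+|\eta_0|_3$. The system is $\mathcal LU=\mathcal N$, where $\mathcal N$ is the right side of (4.3), with $X=\Theta$, plus
$$\big(-\rho J\beta\cdot\nabla u,\ \ 0,\ \ \mathsf M\nabla\Xi|_\Sigma,\ \ \Pi((P-I)u)_3\big).$$
The third entry is the nonlinear part of the curvature. The equation $\partial_t\eta=\Pi w_3$ is equivalent to $\partial_t\eta=w_3$, because $w_3$ has zero average for $w\in V_{\rm div}$.

On each $I_m$, the norm of $\mathbb U^3$ controls $\Xi$ in $L^2H^3\cap H^2L^2\subset\tilde K^3$, and $\partial_t\bar\eta$ in $\tilde K^2$. The products in $\mathcal N$ are of the types $K^3\cdot K^s\subset K^s$ with $s=1,2,3$, and $K^2\cdot K^2\subset K^1$. By (A.2), $\mathcal N$ is Lipschitz from $\mathbb U$ to $\mathbb F$ with constant $O(\epsilon)$ on a ball of radius $C\epsilon$.

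Formula (4.1) still holds if we subtract from $\Psi$ a lifting of $\sigma H$ whose $H^1$ norm is $\lesssim|\eta|_{5/2}$. Since $\Xi$ is small in $H^2$, it gives
$$\|\partial_tw\|_0+\|\partial_tu\|_0+\|p\|_1\lesssim\|u\|_2+|\eta|_3.\tag{5.1}$$
At $t=0$ it defines $\partial_tu(0)$ and $p(0)$. Extend $u(0)=P(0)^{-1}w_0$, $\partial_tu(0)$ and $p(0)$ by Lemma A.3 to $u^0\in\tilde K^3$ and $p^0\in\tilde K^2$, and put
$$\eta^0=\chi(t\Lambda)\eta_0+t\chi(t\Lambda^2)\big(w_{0,3}|_\Sigma\big).$$
Plancherel's theorem gives $\|U^0\|_{\mathbb U}\lesssim\epsilon$.

The four components of $\mathcal LU^0-\mathcal N(U^0)$ lie in $\tilde K^1$, $\tilde K^2$, $K_\Sigma^{3/2}$ and $K_\Sigma^{5/2}$, and they vanish at $t=0$. Also $P^0u^0\in\tilde K^3$, and $\mathbb Q\partial_t^j(P^0u^0)(0)=0$ for $j=0,1$. So Lemma A.2 gives (4.7). The map (4.8) is again a contraction, and we obtain a global solution with $\|U\|_{\mathbb U}\lesssim\epsilon$.

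### 5.2. Energy and dissipation

The bound on $U$ implies $\|u\|_2+|\eta|_3\lesssim\epsilon e^{-\lambda_1t}$. By (5.1) and (A.3), $\mathcal E\lesssim\epsilon^2e^{-2\lambda_1t}$. Since $w=Pu\in K^3$, the first six terms of $\mathcal D$ have integral $\lesssim\epsilon^2$.

It remains to treat the two boundary terms. The first two columns of $[\mu\nabla u]$ equal $[\mu]\nabla_*u$. The tangential stress conditions and the identity $[\mu\operatorname{div}(Pu)]=0$ form a linear system for the third column. Its coefficients are analytic in $\Xi$, which is continuous across $\Sigma_-$, and it is invertible at $\Xi=0$. Thus $[\mu\nabla u]$ is an analytic function of $\Xi$ times $\nabla_*u$. Moreover,
$$[\mu\nabla w]=P[\mu\nabla u]+[\mu\nabla P]u,\qquad [p]=[\mu\mathbb D_\Theta u]\nu\cdot\nu+\gamma\eta-\sigma H .$$

Differentiate these identities in time. On $\Sigma$, the following are all $O(\epsilon)$: $\Xi$ in $L^\infty H^2$; $u$ in $L^\infty H^{3/2}$; $\nabla\Xi$ in $L^\infty H^{1/2}$; and $\partial_tu,\partial_t\Xi,\partial_t\nabla\Xi$ in $L^2H^{1/2}$. On $\mathrm T^2$ we have $H^2\cdot H^{-1/2}\subset H^{-1/2}$ and $H^{1/2}\cdot H^{1/2}\subset L^2$. So both time derivatives are $O(\epsilon)$ in $L^2H^{-1/2}$. As $\epsilon^2\lesssim\mathcal E(0)$, this proves (2.4).

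### 5.3. Uniqueness

We argue as in Section 4.5. For a second solution, $\Xi'\in L^2H^3\cap H^2L^2$ and $\beta'\in K^2$. These are integral norms, and the solutions agree before $t_0$, so both are $O(\epsilon)$ on $\mathcal I$ for small $\tau$. The norm $\|\delta U\|_{\mathbb U^2}$ controls $\delta\Xi$ in $K^2$ and $\delta\beta$ in $K^1$.

For each factor $\mathsf g$ among $u,\nabla u,\partial_tu,\nabla p,\nabla\Xi$, write $\delta(\mathsf M\mathsf g)=\mathsf M(\Xi')\,\delta\mathsf g+\delta\mathsf M\,\mathsf g$. Split $\delta(J\beta\cdot\nabla u)$ in the same way. The inclusions (A.2) give $\|\delta\mathcal N\|_{\mathbb F^2(\mathcal I)}\lesssim\epsilon\|\delta U\|_{\mathbb U^2(\mathcal I)}$, and (3.6) gives $\delta U=0$. This completes the proof of Theorem 2.3. ∎

## Appendix A. Analytic tools

### A.1. Parabolic Sobolev spaces

For $s\ge0$ and $\alpha\in\{0,\frac14\}$, let $K_\alpha^s=L^2_tH^s\cap H_t^{(s+\alpha)/2}H^{-\alpha}$ in each layer. Write $K^s=K_0^s$ and $\tilde K^s=K_{1/4}^s$, and let $K_\Sigma^s$ be the analogue of $K^s$ on $\Sigma$. The space $\tilde K^s$ is needed only because multiplication by $1_{\{t>0\}}$ is unbounded on $H^{1/2}(\mathbb R)$.

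By reflection, $K_\alpha^s$ consists of the restrictions of functions on $\mathbb R\times\mathrm T^2\times\mathbb R$ with
$$\varrho^{s+\alpha}\langle\xi\rangle^{-\alpha}\hat f\in L^2,\qquad \varrho=(\langle\xi\rangle^2+|\tau|)^{1/2}.$$
The following standard facts are read off from this description.

- We have $\tilde K^s\subset K^s$. The operators $\nabla$ and $\partial_t$ lower $s$ by one and two.
- The trace maps $K^s$ to $K_\Sigma^{s-1/2}$ for $s>\frac12$, and $K^s\subset CH^{s-1}$ for $s>1$.
- For $f\in\tilde K^s$, the derivative $\partial_t^jf(0)\in H^{s-1-2j}$ is defined whenever $2j\le s-1$.

We also use that $\|f\|_{K^s(\mathbb R)}^2\approx\sum_m\|f\|_{K^s(I_m)}^2$.

**Lemma A.1.** *On time intervals of length between $1$ and $2$,*
$$\|f_1f_2\|_{K_\alpha^s}\lesssim\|f_1\|_{K_\alpha^s}\|f_2\|_{K^3}+\|f_1\|_{K^3}\|f_2\|_{K_\alpha^s},\tag{A.1}$$
$$K_\alpha^3\cdot K_\alpha^s\subset K_\alpha^s\quad(s\le3),\qquad K_\alpha^2\cdot K_\alpha^{s+1}\subset K_\alpha^s\quad(s\le2).\tag{A.2}$$

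*Proof.* Extend both functions, and split the convolution $\hat f_1*\hat f_2$ according to which of $\varrho_1,\varrho_2$ is larger. Where $\varrho_2\le\varrho_1$, the weight of the product is $\lesssim\varrho_1^{s+k+\alpha}\langle\xi_1\rangle^{-\alpha}\varrho_2^{\alpha-k}$ for any $k\ge0$. Since $\varrho^{\alpha-3}\in L^2$, Young's inequality bounds this part by $\|f_1\|_{K_\alpha^{s+k}}\|f_2\|_{K^{3-k}}$. The other part is symmetric, with a parameter $l$ in place of $k$. Take $(k,l)=(0,0)$, $(3-s,0)$ and $(2-s,1)$. ∎

**Lemma A.2.** *Let $s\ge1$ be an integer. Each of the following holds with a bound on the norm.*

*(a) If $f\in\tilde K^s$ and $\partial_t^jf(0)=0$ for $2j\le s-1$, then $1_{\{t>0\}}f\in K^s$.*

*(b) If $s\ge2$, $R\in\tilde{\mathbb A}^s$ and $\mathbb Q\partial_t^jR(0)=0$ for $2j\le s-1$, then $1_{\{t>0\}}\mathbb QR\in H^{s/2}L^2$.*

*(c) If $h\in K_\Sigma^{s-1/2}$ and $\partial_t^jh(0)=0$ for $2j\le s-2$, then $1_{\{t>0\}}h\in K_\Sigma^{s-1/2}$.*

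*Proof.* We use [LM, Chapter 1, §11]. If $\vartheta\ge0$ and $\vartheta-\frac12\notin\mathbb Z$, then multiplication by $1_{\{t>0\}}$ is bounded on the Hilbert-space-valued $H^\vartheta$ functions whose derivatives of order $j<\vartheta-\frac12$ vanish at $0$. This gives (c).

With $\alpha=\frac14$, both $f$ and $\mathbb QR$ lie in $H^{(s+\alpha)/2}H^{-\alpha}\cap H^{(s-\alpha)/2}H^\alpha$, because $\mathbb Q$ is bounded on $H^{\pm\alpha}$. The quoted result applies in each of these two spaces, and their intersection embeds in $H^{s/2}L^2$. ∎

**Lemma A.3.** *Let $s\ge1$ be an integer, and let $f_j\in H^{s-1-2j}$ for $2j\le s-1$. There is $f\in\tilde K^s$, supported in $|t|\le4$, with $\partial_t^jf(0)=f_j$ and norm $\lesssim\sum\|f_j\|_{s-1-2j}$. If $s=2n+1$ and $f_j\in V$ for $j<n$, we may arrange that $f(t)\in V$ for $t>0$.*

*Proof.* Extend each $f_j$ from its layer to $\mathrm T^2\times\mathbb R$, and take $f=\sum_j\frac{t^j}{j!}\chi(t(1-\Delta))f_j$. The bound follows from Plancherel's theorem.

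Under the additional hypothesis, $h=1_{\{t>0\}}f|_{\Sigma_b}$ lies in $K^{s-1/2}$ by Lemma A.2(c). Subtract from $f$ the lifting $e^{-z(\partial_t+\Lambda^2)^{1/2}}h$, where $z=x_3+b$, after cutting it off in $z$ and $t$. The lifting is causal. It lies in $\tilde K^s$ because $\|e^{-z\varrho}\|_{H^k(0,\infty)}\lesssim|\varrho|^{k-1/2}$ for $k\ge-\frac14$, $|\varrho|\ge1$ and $|\arg\varrho|\le\pi/4$. Remove the jump across $\Sigma_-$ in the same way. ∎

### A.2. Classical results

We use Korn's inequality $\|u\|_1\lesssim\|\mathbb Du\|_0$ on $V$ (see [B1]). We also use the trace bound
$$|w_3|_{k-1/2}\lesssim\|w\|_k\qquad(k\ge0,\ w\perp\nabla Y),\tag{A.3}$$
which for $k=0$ is the normal trace theorem.

In a smooth periodic layer $\mathcal O$, consider the one-phase problem
$$-\Delta u+\nabla p=f,\qquad \operatorname{div}u=d,\qquad u|_{\partial\mathcal O}=\varphi.\tag{A.4}$$
If $\int d$ equals the outward flux of $\varphi$, there is a solution in $H^1\times L^2$, unique up to a constant in $p$. For $k\ge1$ it satisfies Cattabriga's estimate [Ga, Chapter IV]:
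$$\|u\|_{H^k}+\|\nabla p\|_{H^{k-2}}\lesssim\|f\|_{H^{k-2}}+\|d\|_{H^{k-1}}+\|\varphi\|_{H^{k-1/2}(\partial\mathcal O)}.\tag{A.5}$$

Finally, let $\Phi$ be a map of $\mathrm T^2\times\mathbb R$ or of $\mathrm T^2$, with $\Phi-\mathrm{id}$ small in $H^3$. Moser's inequality [M] states that, for integers $s\ge1$,
$$\|f\circ\Phi^{\pm1}\|_{H^s}\lesssim\|f\|_{H^s}+\|f\|_{H^3}\|\Phi-\mathrm{id}\|_{H^s}.\tag{A.6}$$
By extension it applies in each layer. By extension and trace it also holds on $\mathrm T^2$ for half-integers $s$.

## Appendix B. The highest time derivative of the pressure

**Proposition B.1.** *Let $b=1$ and $\rho_+<\rho_-$, and fix $T\in(0,1]$. Estimate (2.4) fails if $\int_0^T\|\partial_tp\|_0^2$ is added to its left side. Estimate (2.1) fails if $\int_0^T\|\partial_t^{2N}p\|_0^2$ is added to its left side.*

*Proof.* *Step 1: the linear problem.* Let $s=(x_3+1)/\varepsilon$, $\psi=\varepsilon^{5/2}s^2\chi(4s)\cos(x_1/L_1)$ and $\phi=(\partial_3\psi,0,-\partial_1\psi)$. Then $\phi\in V_{\rm div}$ vanishes near $\Sigma$, with $\|\phi\|_2\approx1$ and $\|\phi\|_0\approx\varepsilon^2$.

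Let $Z=(z,\pi,\zeta_Z)$ solve $\mathcal LZ=0$ with $z(0)=\phi$ and $\zeta_Z(0)=0$. The construction of Section 5.1, with $\mathcal N=0$ and no weights, gives $\|Z\|_{\mathbb U^3}\lesssim1$. The energy identity gives $\|z\|_{L^2H^1}\lesssim\varepsilon^2$. The solution contains only the frequencies $(\pm1/L_1,0)$.

Let $\mathfrak s=\partial_3z_1|_{\Sigma_b}$, with norms taken in $L^2(\Sigma_b)$. Then $\|\mathfrak s(0)\|\approx\varepsilon^{1/2}$. The bound $\|\mathfrak s\|\lesssim\|z\|_1^{3/4}\|z\|_3^{1/4}$ gives $\|\mathfrak s\|_{L^2_t}\lesssim\varepsilon^{3/2}$.

On $\Sigma_b$ the momentum equation gives $\partial_3\pi=-\mu\partial_1\mathfrak s$. In $\Omega_-$ the pressure is harmonic, so it ranges over a fixed finite-dimensional space. Hence $\|\partial_t\mathfrak s\|\lesssim\|\partial_t\pi\|_0$. Now $\|\mathfrak s(0)\|^2\lesssim\|\mathfrak s\|_{L^2_t}\|\mathfrak s\|_{H^1(0,T)}$, so for small $\varepsilon$,
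$$\|\partial_t\pi\|_{L^2(0,T;L^2)}\gtrsim\varepsilon^{-1/2}.\tag{B.1}$$

*Step 2: with surface tension.* The data $(\delta\phi,0)$ satisfy the hypotheses of Theorem 2.3. The corresponding solutions, divided by $\delta$, converge weakly to $Z$ as $\delta\to0$. The strengthened estimate would bound the left side of (B.1) uniformly in $\varepsilon$, a contradiction.

*Step 3: without surface tension.* Let $n=2N$ and $U=(u,p,\zeta)=(1-\partial_t)^{1-n}Z$, where $(1-\partial_t)^{-1}Z(t)=\int_0^\infty e^{-t'}Z(t+t')\,dt'$. This integral solves the resolvent problem at $\lambda=1$ with data $\mathcal KZ(t)$. Applying Proposition 3.3 $n-1$ times gives $\|u(t)\|_{2n}+|\zeta(t)|_{2n+1/2}\lesssim1$. Also $\mathcal LU=0$, and $U$ is smooth for $t>0$, by the linear theory applied repeatedly to cutoffs in time.

Fix $t_1>0$. Take $\chi_1(t)$ equal to $0$ near $t=0$ and to $1$ for $t\ge t_1/2$, and put $\eta^\sharp=\int\chi_1'\zeta\,dt$. For small $\delta$, the contraction of Section 4.3, run at a higher regularity, gives a causal solution of
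$$\mathcal LU_\delta=\mathcal N(X;U_\delta)+\delta\chi_1'\mathcal KU,\qquad X=x+\delta\overline{\eta^\sharp}e_3+\int_0^tv_\delta,$$
with $U_\delta=\delta\chi_1U+O(\delta^2)$. For $t\ge t_1/2$ the forcing vanishes and $\zeta_\delta=\Pi(X_3-x_3)$. So this is a solution of the free boundary problem there, and its state at time $t_1$ is compatible.

Apply the strengthened estimate from time $t_1$, divide by $\delta^2$, and let $\delta\to0$. This bounds $\partial_t^jp$ in $L^2(t_1,t_1+T;L^2)$ for all $j\le n$, uniformly in $t_1$ and $\varepsilon$. Since $\partial_t\pi=\partial_t(1-\partial_t)^{n-1}p$, letting $t_1\to0$ contradicts (B.1). ∎
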